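\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title[Defining functions and the index theorem]{Defining functions and the Dwyer--Weiss--Williams index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Rhf}{\mathcal{R}^{hf}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\PT}{\operatorname{PT}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
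\newtheorem{defn}[thm]{Definition}
\newtheorem*{indextheorem}{Index Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(}\theenumi\textup{)}}

\begin{document}

\begin{abstract}
Raptis and Steimle refined the smooth Dwyer--Weiss--Williams index theorem to an identity between bivariant transformations on the parametrized cobordism category. We prove this identity without determining the homotopy type of that category. A cobordism is replaced by a smooth function which defines a tube around it. Such functions form a spectrum which maps to $A$-theory, and taking $1$-jets identifies this spectrum with stable homotopy, by Sard's theorem and a straight-line homotopy.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $0$ is a regular value of a smooth function $f$ on $\RR^N$ and that $V=\{f\le 0\}$ is compact. By a theorem of Hopf \cite[\S6]{Milnor}, the Euler characteristic of $V$ is the degree of
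\[\nabla f/|\nabla f|\colon \partial V\to S^{N-1},\]
so it can be read off from the $1$-jet of $f$. Every compact smooth manifold $M\subset\RR^N$ is a deformation retract of such a domain, with $f$ close to $\dist(-,M)^2-r^2$. The $1$-jet of this last function is the Pontryagin--Thom collapse map of $M$, up to stereographic projection.

Both invariants have refinements for a bundle $p\colon E\to B$ of compact smooth manifolds. The Euler characteristic becomes a section $\chi(p)$ of a fibration over $B$ whose fibers are Waldhausen's spaces $A(E_b)$. The collapse map becomes the parametrized transfer $\tr(p)$, a section of a fibration with fibers $Q(E_{b+})$. They are related by the unit map $\eta\colon Q(X_+)\to A(X)$.

\begin{indextheorem}[{\cite[Theorem 8.5]{DWW}}]
For every bundle $p$ of compact smooth manifolds, possibly with boundary, the sections $\chi(p)$ and $\eta\circ\tr(p)$ are homotopic through sections.
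\end{indextheorem}

Dwyer, Weiss and Williams deduced this from an index theorem for topological manifolds, which they proved with controlled $K$-theory. Raptis and Steimle \cite{RS}, building on \cite{RS14}, extended the two sides to bivariant transformations on a parametrized cobordism category. Their main theorem \cite[Theorem 5.2]{RS} is the stronger identity
\begin{equation}\label{eq:main}
\nabla_A\circ\tau=\eta\circ\PT
\end{equation}
in the homotopy category of spectrum-valued bivariant theories. To prove it, they classify all transformations from the cobordism category to a strongly excisive theory, and then compute both sides on the universal disk bundle. The classification rests on Genauer's theorem \cite{Genauer}, the version of the Galatius--Madsen--Tillmann--Weiss theorem \cite{GMTW} for manifolds with boundary. Their later treatment of topological bundles \cite{RS20} also uses the homotopy type of a cobordism category.

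Here we prove \eqref{eq:main}, in the same generality, without Genauer's theorem, the classification, or the universal disk bundle (Theorem \ref{thm:main}). We follow Hopf's picture instead. Functions $f$ on $\RR^N$, with $\{f\le0\}$ labelled in a space $X$ and cut by a grid of hyperplanes, form the $N$-th space of a spectrum $\bZ(X)$. There are maps
\[\Sigma^\infty X_+\xleftarrow{\ j\ }\bZ(X)\xrightarrow{\ \kappa\ }\bA(X),\]
where $j$ takes the $1$-jet of $f$ at one point, and $\kappa$ regards the pieces of $\{f\le0\}$ as an object of the iterated $S_\bullet$-construction. The map $j$ is an equivalence, because grids exist by Sard's theorem and the functions with a given $1$-jet form a convex set. The case $N=0$ shows that $\kappa=\eta\circ j$. On the tube around a cobordism, $\kappa$ gives $\tau$ and $j$ gives $\PT$, and this proves the theorem. Apart from homotopy invariance, the only result on $K$-theory that we use is that the $S_\bullet$-construction deloops it.

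Several ingredients have appeared before. B\"okstedt and Madsen \cite{BM} used grids of regular values to deloop the cobordism category and to construct $\tau$ as an infinite loop map; our $\bZ$ and $\kappa$ are codimension zero variants of their constructions. The equivalence $j$ is a counterpart of the local step of the scanning method \cite[Lemma 6.1]{Galatius}. The global step of that method, an $h$-principle or a delooping argument, is not needed here. Thickening to codimension zero is familiar from Waldhausen's manifold approach \cite{Wald82}.

\medskip

Section 2 recalls the terms of \eqref{eq:main} and contains the formal preliminaries. The spectrum $\bZ(X)$ is defined and identified in Section 3, and $\kappa$ is constructed in Section 4. In Section 5 we pass from cobordisms to tubes, prove \eqref{eq:main}, and obtain the Index Theorem.

\section{Parametrized cobordism categories}

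Spectra have structure maps $\bF_N\wedge S^1\to\bF_{N+1}$, where $S^1=\RR\cup\{\infty\}$, and $\Omega^{\infty-1}\bF=\hocolim_N\Omega^{N-1}\bF_N$. We identify $\Delta^1$ with $[-1,1]$ and use the collapse $S^1\to\Delta^1/\partial\Delta^1$ without mention. The homotopy category of a category of functors is obtained by inverting the objectwise weak equivalences. From \cite{RS} we take only the set-up described in the next two subsections.

\subsection{Recollections}\label{sec:recollections}
Fix $d\geq 0$. A \emph{bivariant theory} assigns a spectrum to each fibration $\theta\colon X\to BO(d)\times B$, covariantly for maps over $BO(d)\times B$ and contravariantly for pull-backs in $B$, so that the two operations commute.

A $k$-simplex in the nerve of the non-unital category $\calC^\partial(\theta)$ consists of real numbers $a_0<\dots<a_k$, a bundle
\[W\subset B\times[a_0,a_k]\times\RR_+\times\RR^\infty\]
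of neatly embedded compact smooth $d$-manifolds with corners, cylindrical near the \emph{walls} $z_1=a_i$, and a lift $l\colon W\to X$ of the Gauss map. For $k=0$ the fibers have dimension $d-1$. Over a compact subset of $B$, the fibers lie in some $\RR^N$. We write $W[a_i,a_j]$ for the part of $W$ in the \emph{slab} $a_i\le z_1\le a_j$, and $W(a_i)=W[a_i,a_i]$.

Replacing $B$ by $B\times\Delta^m$ gives simplicial sets $N_k\calC^\partial(\theta)_\bullet$, and realizing in $m$ and $k$ gives a homotopy invariant space $B\calC^\partial(\theta)_\bullet$. The structures $\coprod_nX\to BO(d)\times B$ extend it to a group-like special $\Gamma$-space. The bivariant theory $\Omega B\calC^\partial_\bullet$ is the desuspension of the associated spectrum.

Let $\Rhf(X\to B)$ be the Waldhausen category of retractive spaces over $X$ which fiber over $B$ with homotopy finite fibers, and let $A(X\to B)$ be its $K$-theory. This is homotopy invariant \cite[\S3.3]{RS14}, so the spaces
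\[\bA(X)_N=\bigl|[m]\mapsto wS^{(N)}_\bullet\Rhf(X\times\Delta^m\to\Delta^m)\bigr|\]
model the $A$-theory spectrum of $X$. The structure maps come from the identification $S_1\mathcal D=\mathcal D$ in the last direction, and their adjoints are weak equivalences for $N\ge1$ \cite[\S1.5]{Wald85}. This delooping agrees with the one defined by coproducts \cite[\S1.8]{Wald85}. The transformation $\tau\colon\Omega B\calC^\partial_\bullet\to A$ is induced by the rule
\begin{equation}\label{eq:tau}
(W,l)\longmapsto\bigl(W[a_i,a_j]\cup_{W(a_i)}X\bigr)_{i\le j}\ \in\ S_k\Rhf(X\to B),
\end{equation}
applied over each $B\times \Delta^m$. The unit $\eta\colon\Sigma^\infty X_+\to\bA(X)$ is the unique morphism in the homotopy category of spectrum-valued functors which, for $X=*$, takes $1$ to $[S^0]$.

\subsection{The Pontryagin--Thom collapse}\label{sec:PT}
We use the following model of the sphere spectrum:
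\[\bJ_N=\bigl\{(c,v)\in\RR\times\RR^N : (c,v)\neq0\bigr\}\big/\{c\ge0\},\qquad (c,v)\wedge s\mapsto(c+s^2,v,2s).\]
The maps $D^N/\partial D^N\to\bJ_N$, $v\mapsto(|v|^2-1,2v)$, are homotopy equivalences, since after radial projection they identify $D^N$ with the hemisphere $c\le0$. They commute with the structure maps, so we take $\bJ\wedge X_+$ as our model of $\Sigma^\infty X_+$.

Auxiliary choices will be handled by a standard observation.

\begin{lem}\label{lem:convex}
Let $K'\to K$ be a map of simplicial sets. Suppose that the simplices over each $m$-simplex of $K$ form a non-empty set of continuous maps from $\Delta^m$ to a fixed topological vector space, that this set is closed under convex combinations with continuous coefficients, and that simplicial operators act by pull-back. Then $K'\to K$ is a weak equivalence.
\end{lem}

\begin{proof}
The pull-back of $K'$ to any simplex of $K$ has a section, and deforms onto it along straight lines. Now take the homotopy colimit over the simplices of $K$.
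\end{proof}

By Lemma \ref{lem:point} below, we need to describe $\PT$ only for $B=*$. Let $(W,l)$ be an $m$-simplex of $N_k\calC^\partial(\theta)_\bullet$. From now on, geometric conditions and formulas are meant in each fiber over $\Delta^m$. Put $\delta(z)=\dist(z,W)$. A \emph{radius} for $W$ is a continuous function $r\colon\Delta^m\to(0,\infty)$ such that, for all $i\le j$, each point $z$ of the slab $a_i\le z_1\le a_j$ with $\delta(z)<r$ has a unique nearest point $\pi(z)\in W$, and $\pi(z)$ lies in the same slab. Small constants are radii, by the tubular neighborhood theorem and because $W$ is cylindrical near the walls. A radius for $W$ is a radius for all of its faces, with the same $\pi$. By Lemma \ref{lem:convex}, including a radius in the data does not change the weak homotopy type of the nerve.

For $W$ with fibers in $\RR^N$, a radius $r$, and $(t_0,\dots,t_k)\in\Delta^k$, the collapse map is the point of $\Omega^{N-1}(\bJ_N\wedge X_+)$ given by
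\begin{equation}\label{eq:PT}
(x_2,\dots,x_N)\longmapsto\bigl(\delta(x)^2-r^2,\ 2(x-\pi(x))\bigr)\wedge l(\pi(x)),\qquad x_1=\textstyle\sum_it_ia_i,
\end{equation}
if $\delta(x)<r$, and by the base point otherwise. This commutes strictly with increasing $N$, and so defines
\[\PT\colon B\calC^\partial(\theta)_\bullet\to\Omega^{\infty-1}\Sigma^\infty X_+.\]
In \cite[\S4.3]{RS} the collapse is written on the subcategory where $r=1$, as a functor to Moore paths, and with $D^N/\partial D^N$ in place of $\bJ_N$. Evaluating those paths at $\sum t_ia_i$ gives the restriction of \eqref{eq:PT} to $r=1$. Hence the two descriptions define the same morphism in the homotopy category.

\subsection{Coassembly and infinite loop structures}
Let $F$ be a homotopy invariant bivariant theory and $\overline F$ its restriction to $B=*$. The coassembly map \cite{Williams}, \cite[\S4.2]{RS} is a morphism of bivariant theories in the homotopy category,
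\[\nabla_F\colon F\to F^\&,\qquad F^\&(\theta)=\holim_{\sigma\colon\Delta^n\to B}\overline F(\sigma^*X),\]
given by restriction to the simplices of $B$. It is natural in $F$, and its target is a functor of $\overline F$. It is invertible over $B=*$. It is invertible over all $B$ if $F$ takes homotopy colimits in $B$ to homotopy limits, as $A^\&$ does. The unit extends to a bivariant transformation $\eta\colon\Omega^\infty_B\Sigma^\infty_B(X_+)\to A^\&(X\to B)$ by applying it over each simplex.

\begin{lem}\label{lem:point}
A morphism $\phi\colon F\to A^\&$ in the homotopy category of bivariant theories is determined by its restriction $\overline\phi$ to $B=*$.
\end{lem}

\begin{proof}
By naturality, $\phi=\nabla_{A^\&}^{-1}\circ\overline\phi{}^{\,\&}\circ\nabla_F$.
\end{proof}

The next lemma allows us to ignore infinite loop structures. Call a functor $\bF$ from fibrations over $BO(d)$ to connective spectra \emph{additive} if $I_+\wedge\bF(X)\to\bF(I\times X)$ is a weak equivalence for every finite set $I$.

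\begin{lem}\label{lem:loop}
A morphism $\phi\colon\bF\to\bG$ between additive functors is determined, in the homotopy category, by the class of $\Omega^\infty\phi$ in the homotopy category of functors to unbased spaces.
\end{lem}

\begin{proof}
For a space-valued functor $H$ and a finite pointed set $I$, put
\[RH(X)(I)=\holim\bigl(H(I\times X)\to H(X)\leftarrow H(\varnothing)\bigr).\]
The construction $R$ preserves weak equivalences. For additive $\bF$ there are weak equivalences, natural in $I$, $X$ and $\bF$,
\[R(\Omega^\infty\bF)(X)(I)\xleftarrow{\simeq}\Omega^\infty\hofib\bigl(I_+\wedge\bF(X)\to\bF(X)\bigr)\xrightarrow{\simeq}\Omega^\infty\bigl(I\wedge\bF(X)\bigr).\]
The second map is an equivalence because the base point of $I$ splits the fold map. A connective spectrum $\mathbf E$ is naturally equivalent to the spectrum associated with the $\Gamma$-space $I\mapsto\Omega^\infty(I\wedge\mathbf E)$ \cite{Segal74}, \cite[\S5]{BF}. So $\phi$ is recovered from $R(\Omega^\infty\phi)$.
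\end{proof}

\section{The spectrum of domains}

\subsection{Domains and grids}
Let $X$ be a space and $CX=\{*\}\cup\bigl((0,1]\times X\bigr)$ its cone, with the coarse topology. Thus a map $L\colon T\to CX$ consists of a continuous height function $h\colon T\to[0,1]$ and a continuous map $\ell\colon\{h>0\}\to X$. The cone is contractible, and it contains $X$ at height $1$.

A \emph{domain} in $\RR^N$ is a pair $(f,L)$ of a smooth function $f\colon\RR^N\to(-1,\infty)$ and a continuous map $L\colon\RR^N\to CX$. We think of it as the set $\{f\le0\}$, labelled by $\ell$. Domains are topologized by the weak $C^\infty$-topology on $f$ and the compact-open topology on $L$.

A \emph{partial grid} is a tuple $g=(g_1,\dots,g_N)$ of finite subsets of $\RR$. Its \emph{hyperplanes} are the sets $z_i=a$ with $a\in g_i$. It is a \emph{grid} if no $g_i$ is empty. For a grid $g$, let $[g]\subset\RR^N$ be the product of the convex hulls of the $g_i$, and let $\Delta^g$ be the product of the simplices with vertex sets $g_i$. Taking weighted means defines a map $\Delta^g\to[g]$, $\mu\mapsto\bar\mu$.

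\begin{defn}\label{def:regular}
Let $g$ be a partial grid. A domain $(f,L)$ is \emph{$g$-regular at $z\in\RR^N$} if:
\begin{enumerate}
\item $f(z)\le0$ implies $L(z)\neq*$;
\item $f(z)=0$ implies that $\partial_if(z)\ne0$ for some $i$ with $z_i\notin g_i$.
\end{enumerate}
\end{defn}

This condition is open in $(f,L,z)$. For a grid $g$, let $Z_g$ be the space of domains which are $g$-regular at every point of $[g]$, and let $Z_g^+\subset Z_g$ consist of those with $f>0$ on $[g]$. Both spaces grow when an element is removed from some $g_i$. They therefore form $N$-fold semi-simplicial spaces, and we define
\[\|Z\|=\Bigl(\coprod_g\Delta^g\times Z_g\Bigr)\Big/\!\sim,\qquad\bZ(X)_N=\|Z\|\big/\|Z^+\|.\]
In forming this quotient we replace $Z_g$ and $Z^+_g$ by the realizations of their singular sets, so that $\bZ(X)_N$ is the homotopy cofiber of $\|Z^+\|\to\|Z\|$. Formulas involving $(f,L)$ are read through the canonical map back to $Z_g$.

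The \emph{stabilization} of $(f,L)\in Z_g$ is the domain
\begin{equation}\label{eq:stab}
(z,s)\longmapsto\bigl(f(z)+s^2,\ L(z)\bigr)
\end{equation}
in $\RR^{N+1}$. Since $f>-1$, the new function is positive for $|s|\ge1$. At a zero with $s\neq0$ its last partial derivative is non-zero, and at a zero with $s=0$ we can use the regularity of $f$. So the stabilization lies in $Z_{(g,\{\pm1\})}$, in $Z^+_{(g,\{1\})}$ and in $Z^+_{(g,\{-1\})}$. As $\Delta^{(g,\{\pm1\})}=\Delta^g\times[-1,1]$, we obtain structure maps which make $\bZ(X)$ a spectrum, functorially in $X$.

\subsection{The jet map}
Define $j\colon\bZ(X)_N\to\bJ_N\wedge X_+$ by
\[j(\mu,f,L)=\bigl(f(\bar\mu),\nabla f(\bar\mu)\bigr)\wedge\ell(\bar\mu),\]
which means the base point if $f(\bar\mu)>0$. This is well defined by regularity at $\bar\mu$, and it commutes strictly with the structure maps.

\begin{prop}\label{prop:jet}
The map $j\colon\bZ(X)_N\to\bJ_N\wedge X_+$ is a weak equivalence for all $N$.
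\end{prop}

We use the following form of Segal's theorem on open covers \cite{Segal68}, \cite[Theorem 2.1 and Proposition 2.6]{DI}. If $(U_a)$ is an open cover of a space $Y$, indexed by a totally ordered set, then the realization of $[k]\mapsto\coprod_{a_0<\dots<a_k}U_{a_0}\cap\dots\cap U_{a_k}$ maps to $Y$ by a weak equivalence.

\begin{proof}
For a partial grid $g$ and $x\in\RR^N$, let $[g,x]$ be the product of the convex hulls of the sets $g_i\cup\{x_i\}$. Let $Y_g$ be the space of triples $(f,L,x)$ such that $(f,L)$ is $g$-regular on $[g,x]$. It is an open subset of $Y_\varnothing$, where $\varnothing$ denotes the partial grid with no hyperplanes. Put
\[P=\bigl\{(c,v,\xi)\in(-1,\infty)\times\RR^N\times CX : (c,v)\ne0,\text{ and }\xi\neq*\text{ if }c\le0\bigr\}.\]
The map $j$ is induced by the composite
\begin{equation}\label{eq:three}
\|Z\|\longrightarrow\|Y\|\longrightarrow Y_\varnothing\longrightarrow P.
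\end{equation}
The first map sets $x=\bar\mu$, the second forgets $\mu$, and the third sends $(f,L,x)$ to $(f(x),\nabla f(x),L(x))$. We show that each is a weak equivalence.

\emph{The first map.} For a grid $g$, the projection $Y_g\to Z_g$ is a homotopy equivalence, because moving $x$ along a straight line to a fixed point of $[g]$ only shrinks $[g,x]$. So $\|Y\|\to\|Z\|$ is a weak equivalence, and the first map is a section of it.

\emph{The second map.} Let $g$ be a partial grid with $g_i=\varnothing$, and write $g(I)$ for the result of replacing $g_i$ by a non-empty finite set $I\subset\RR$. Directly from the definitions,
\[Y_{g(I)}=\bigcap_{a\in I}Y_{g(a)}.\]
We claim that the open sets $Y_{g(a)}$, $a\in\RR$, cover $Y_g$. Let $(f,L,x)\in Y_g$. For $a$ close to $x_i$, the domain is still $g$-regular on $[g(a),x]$. Suppose that it fails to be $g(a)$-regular at a point $z$ of this box, and let $H\subset\RR^N$ be the intersection of the hyperplanes of $g$ through $z$. Then $f(z)=0$, $z_i=a$, and the gradient of $f|_H$ at $z$ is a non-zero multiple of the $i$-th basis vector. So $a$ is a critical value of the $i$-th coordinate on the manifold $\{f|_H=0,\ d(f|_H)\neq0\}$. There are only finitely many possible $H$. By Sard's theorem, $(f,L,x)\in Y_{g(a)}$ for almost every $a$ close to $x_i$, which proves the claim.

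By the theorem on open covers, the realization of $I\mapsto Y_{g(I)}$ maps to $Y_g$ by a weak equivalence. Applying this for $i=N,\dots,1$ in turn shows that $\|Y\|\to Y_\varnothing$ is a weak equivalence.

\emph{The third map.} Translation splits off the factor $\RR^N$, so we may set $x=0$. A section sends $(c,v,\xi)$ to the function $(1+c)\exp\bigl(\langle v,z\rangle/(1+c)\bigr)-1$ and the constant map $\xi$. The straight-line homotopy of functions and the homotopy $L(sz)$, $0\le s\le1$, deform the source onto this section. They stay in $Y_\varnothing$ because they do not change $(f(0),\nabla f(0),L(0))$.

Now let $Y_g^+$ be defined by $f>0$ on $[g,x]$, and $P^+\subset P$ by $c>0$. The same three arguments, without Sard's theorem, show that \eqref{eq:three} restricts to a weak equivalence $\|Z^+\|\to P^+$. Finally, $P$ is the union of the open sets $P^+$ and $\{\xi\neq*\}$. So the homotopy cofiber of $P^+\to P$ is that of
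\[\{c>0\}\times X\longrightarrow\{(c,v)\neq0,\ c>-1\}\times X,\]
and this maps to $\bJ_N\wedge X_+$ by a weak equivalence.
\end{proof}

\section{The map to $A$-theory}

Let $g$ be a grid and $(f_t,L_t)_{t\in\Delta^m}$ a singular simplex of $Z_g$. Put
\[V=\{(t,z)\in\Delta^m\times[g] : f_t(z)\le0\}.\]
We need a version of Ehresmann's lemma.

\begin{lem}\label{lem:trivial}
The projection $V\to\Delta^m$ has a trivialization which respects the zero sets of the $f_t$ and the hyperplanes of $g$. The fiber has a finite triangulation in which the zero set and the hyperplane sections are subcomplexes.
\end{lem}

\begin{proof}
Fix $f=f_t$ and consider the vector field $\zeta$ with components
\[\zeta_i(z)=\partial_if(z)\prod_{a\in g_i}(z_i-a)^2.\]
Its flow preserves $[g]$ and every hyperplane of $g$. Definition \ref{def:regular}(ii) says that $df(\zeta)>0$ on $\Sigma=f^{-1}(0)\cap[g]$, so the flow gives a bicollar $\Sigma\times[-\varepsilon,\varepsilon]$ of $\Sigma$ in $[g]$ on which $df(\zeta)>0$. A function $f'$ which is $C^1$-close to $f$ on $[g]$ has the sign of $f$ outside the open bicollar, and has exactly one zero on each flow segment. Reparametrizing these segments piecewise linearly gives a homeomorphism from $\{f\le0\}\cap[g]$ to $\{f'\le0\}\cap[g]$. It respects zero sets and hyperplanes and depends continuously on $f'$. This proves local triviality, and hence triviality over $\Delta^m$.

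For the second statement, take $f'$ to be a polynomial. A compact semialgebraic set has a finite triangulation compatible with any finite family of semialgebraic subsets \cite[Theorem 9.2.1]{BCR}.
\end{proof}

To obtain a strict map of spectra, we replace $V$ by
\[\widehat V=\{(t,z,y)\in\Delta^m\times[g]\times\RR^\infty : f_t(z)+|y|^2\le0\}.\]
As a subset of $\Delta^m\times\RR^\infty$, this does not change under the stabilization \eqref{eq:stab}. It is the quotient of $V\times D^\infty$ in which the disks over the zero set are collapsed. By Lemma \ref{lem:trivial} it is therefore a trivial bundle of CW complexes, in which the part over any closed cell of the grid is a subcomplex. It deformation retracts onto $V$ over $\Delta^m\times[g]$, and it maps to $X\times\Delta^m$ by $(\ell_t(z),t)$.

For $b\le b'$ in $g_1\times\dots\times g_N$, let $\widehat V[b,b']$ be the part of $\widehat V$ over the box $\prod_i[b_i,b_i']$. Let $\partial_-\widehat V[b,b']$ be the subset where $z_i=b_i$ for some $i$. The spaces
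\begin{equation}\label{eq:kappa}
\widehat V[b,b']\cup_{\partial_-\widehat V[b,b']}(X\times\Delta^m)
\end{equation}
are objects of $\Rhf(X\times\Delta^m\to\Delta^m)$ by the preceding remarks. As a set, \eqref{eq:kappa} consists of $X\times\Delta^m$ and the part of $\widehat V$ over the half-open box $\prod_i(b_i,b_i']$. When $b$ and $b'$ increase, we map a point to itself if it lies over the new half-open box, and apply the retraction otherwise.

The resulting diagram is an object of $S_{k_1}\cdots S_{k_N}\Rhf(X\times\Delta^m\to\Delta^m)$, where $k_i=|g_i|-1$. Indeed, \eqref{eq:kappa} is the zero object if $b_i=b_i'$ for some $i$, dividing a half-open box along a hyperplane gives the required push-outs, and the maps which must be cofibrations are induced by inclusions of subcomplexes. Removing an element of $g_i$ corresponds to a face operator, and simplices of $Z_g^+$ give the zero object. Since $\widehat V$ is unchanged by stabilization, we obtain a natural map of spectra
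\[\kappa\colon\bZ(X)\to\bA(X).\]

\begin{prop}\label{prop:unit}
We have $\kappa=\eta\circ j$ in the homotopy category of functors from spaces to spectra.
\end{prop}

\begin{proof}
By Proposition \ref{prop:jet} we can form $\kappa\circ j^{-1}\colon\Sigma^\infty X_+\to\bA(X)$. Take $X=*$, $N=0$, and a domain with $f=-\frac12$ and $L\neq *$. Its image under $j$ represents $1$. Its image under $\kappa$ is $D^\infty\sqcup *\simeq S^0$. So $\kappa\circ j^{-1}$ has the property that characterizes $\eta$.
\end{proof}

\section{Proof of the Index Theorem}

\subsection{From cobordisms to tubes}
For a space $X$, let $\calC(X)$ be the cobordism category over $B=*$ in which $l\colon W\to X$ is an arbitrary map. This is $\calC^\partial$ of the projection $BO(d)\times X\to BO(d)$. The formulas \eqref{eq:tau} and \eqref{eq:PT} do not involve the Gauss map, so they define
\[\tau\colon B\calC(X)_\bullet\to\Omega^{\infty-1}\bA(X),\qquad\PT\colon B\calC(X)_\bullet\to\Omega^{\infty-1}\Sigma^\infty X_+.\]
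For a fibration $\theta\colon X\to BO(d)$, the maps of Section 2 are obtained from these by composing with the forgetful functor $\calC^\partial(\theta)\to\calC(X)$.

\begin{defn}\label{def:tube}
Let $(W,l)$ be an $m$-simplex of $N_k\calC(X)_\bullet$ with fibers in $\RR\times(-1,1)^{N-1}$. A \emph{tube} around it consists of the following data, where $z$ ranges over the slab $[a_0,a_k]\times\RR^{N-1}$.
\begin{enumerate}
\item An extension $L\colon\Delta^m\times\RR^N\to CX$ of $l$.
\item A continuous function $r\colon\Delta^m\to(0,\frac13]$ such that $3r$ is a radius, and such that $\delta(z)<3r$ implies $z\in\RR\times(-1,1)^{N-1}$ and $L(z)\neq*$.
\item A continuous map $f\colon\Delta^m\to C^\infty(\RR^N)$ with $f>-1$, such that $f(z)>0$ where $\delta(z)\ge2r$, and such that where $\delta(z)\le2r$ we have
\begin{equation}\label{eq:estimates}
\bigl|f(z)-(\delta(z)^2-r^2)\bigr|\le r^2/2,\qquad\bigl|\nabla f(z)-2(z-\pi(z))\bigr|\le r.
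\end{equation}
\end{enumerate}
Let $\calT^N_k$ be the simplicial set of all $(W,l)$ equipped with a tube.
\end{defn}

The face maps in $k$ leave $(L,r,f)$ unchanged. Passing from $\RR^N$ to $\RR^{N+1}$ adds $s^2$ to $\delta^2$, so \eqref{eq:stab} preserves the conditions above and defines maps $\calT_k^N\to\calT_k^{N+1}$. Put $\calT(X)=\hocolim_N\|\calT^N_\bullet\|$. This is a functor of $X$.

\begin{lem}\label{lem:tubes}
The forgetful map $q\colon\calT(X)\to B\calC(X)_\bullet$ is a weak equivalence.
\end{lem}

\begin{proof}
The isotopy $z_i\mapsto(1-s)z_i+s\tanh z_i$, applied to all coordinates with $i\ge2$, shows that restricting to cobordisms in $\RR\times(-1,1)^\infty$ does not change the homotopy type of $N_k\calC(X)_\bullet$. So we may fix $k$ and $N$ and add the three pieces of data one at a time.

Forgetting $L$ is a trivial Kan fibration, because $CX$ is contractible and the subset $W\cup(\partial\Delta^m\times\RR^N)$ is a closed neighborhood retract of $\Delta^m\times\RR^N$. The conditions on $r$, and then those on $f$, are convex in each fiber. By Lemma \ref{lem:convex} it suffices to show that they can be satisfied. For $r$, any small constant will do.

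To find $f$, consider the continuous function $\rho=\min(\delta,3r)^2-r^2$ on the slab. Where $\delta<3r$, the map $\pi$ is continuous, and the inequalities
\[|z'-\pi(z')|^2-|z-\pi(z')|^2\le\delta(z')^2-\delta(z)^2\le|z'-\pi(z)|^2-|z-\pi(z)|^2\]
show that $\rho$ is $C^1$ with gradient $2(z-\pi(z))$. This gradient is tangent to the walls. So $\rho$ remains $C^1$ near $\{\delta\le2r\}$ when we extend it beyond the slab, constantly in $z_1$. Its convolution with a sufficiently narrow mollifier satisfies (iii).
\end{proof}

The estimates \eqref{eq:estimates} give
\begin{equation}\label{eq:monotone}
f(z)<0\ \text{ if }\ \delta(z)\le r/2,\qquad\langle\nabla f(z),z-\pi(z)\rangle>0\ \text{ if }\ r/2<\delta(z)\le2r,
\end{equation}
since the inner product is at least $\delta(z)(2\delta(z)-r)$. Consider the grid
\[g=(\{a_0,\dots,a_k\},\{\pm1\},\dots,\{\pm1\}).\]
At a zero $z\in[g]$ of $f$, \eqref{eq:monotone} provides an index $i$ with $\partial_if(z)\neq0$ and $z_i\ne\pi(z)_i$. Then $z_i\notin g_i$: for $i=1$ because $\pi$ preserves the walls, and for $i>1$ because $|z_i|<1$. Also $L\ne*$ wherever $f\le0$ in $[g]$. Thus $(f,L)$ is a singular simplex of $Z_g$, and $f>0$ on the faces $z_i=\pm1$, $i>1$, of $[g]$. Since $\Delta^g=\Delta^k\times[-1,1]^{N-1}$, we obtain maps $\|\calT^N_\bullet\|\to\Omega^{N-1}\bZ(X)_N$. They commute strictly with stabilization and define a natural map
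\[u\colon\calT(X)\to\Omega^{\infty-1}\bZ(X).\]

\begin{prop}\label{prop:compare}
There are homotopies $\kappa\circ u\simeq\tau\circ q$ and $j\circ u\simeq\PT\circ q$, natural in $X$. Here $\PT\circ q$ is computed with the radius $r$ of the tube.
\end{prop}

\begin{proof}
The map $\kappa\circ u$ factors through $\bA(X)_1$, where it is given by \eqref{eq:tau} with $\widehat V$ in place of $W$. The projection $\pi$ is constant on the segment from $z\in V$ to $\pi(z)$, so by \eqref{eq:monotone} this segment lies in $V$. Hence $V$, and therefore $\widehat V$, deformation retracts onto $W$, compatibly with all slabs and walls. The inclusion $W\subset\widehat V$ respects the maps to $X$ because $L$ extends $l$. It thus defines a morphism in $wS_k\Rhf(X\times\Delta^m\to\Delta^m)$. These morphisms are compatible with the operators in $k$ and $m$, with stabilization, and with maps of $X$. They realize to the first homotopy.

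In the notation of \eqref{eq:PT}, the map $j\circ u$ is given by $(f(x),\nabla f(x))\wedge\ell(x)$. At time $s\in[0,1]$, the second homotopy is
\[\Bigl((1-s)\bigl(f(x),\nabla f(x)\bigr)+s\bigl(\delta(x)^2-r^2,\,2(x-\pi(x))\bigr)\Bigr)\wedge\ell\bigl((1-s)x+s\pi(x)\bigr)\]
for $\delta(x)\le2r$, and the base point otherwise. The interpolated jet satisfies the estimates \eqref{eq:estimates}. So it is never zero, as in \eqref{eq:monotone}, and its first entry is positive when $\delta(x)=2r$. The homotopy is therefore well defined and continuous. It too is compatible with the operators in $k$ and $m$, with stabilization, and with maps of $X$.
\end{proof}

\subsection{Comparing the bivariant transformations}

\begin{thm}[{\cite[Theorem 5.2]{RS}}]\label{thm:main}
The square
\[\xymatrix{
\Omega B\calC^\partial(\theta)_\bullet\ar[rr]^{\PT}\ar[d]_{\tau}&&\Omega^\infty_B\Sigma^\infty_B(X_+)\ar[d]^{\eta}\\
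A(X\to B)\ar[rr]^{\nabla_A}&&A^\&(X\to B)
}\]
commutes in the homotopy category of spectrum-valued bivariant theories on fibrations $\theta\colon X\to BO(d)\times B$. In particular, for each $\theta$ it commutes in the homotopy category of infinite loop spaces.
\end{thm}

\begin{proof}
Propositions \ref{prop:compare} and \ref{prop:unit} give
\[\tau\circ q=\kappa\circ u=\eta\circ j\circ u=\eta\circ\PT\circ q\]
in the homotopy category of space-valued functors of $X$, and $q$ is invertible by Lemma \ref{lem:tubes}. Composing with $\calC^\partial(\theta)\to\calC(X)$, we obtain
\[\tau=\eta\circ\PT\colon B\calC^\partial(\theta)_\bullet\to\Omega^{\infty-1}\bA(X)\]
in the homotopy category of space-valued functors on fibrations $\theta\colon X\to BO(d)$.

The source and the target are the infinite loop spaces of connective spectra. These spectra are additive functors of $\theta$, by the Segal condition for the structures $\coprod_nX$. Both maps come from maps of these spectra, so by Lemma \ref{lem:loop} the equality holds for the spectrum-valued functors. After desuspension, this says that the square commutes on restriction to $B=*$. Lemma \ref{lem:point} completes the proof.
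\end{proof}

\begin{proof}[\textbf{Proof of the Index Theorem}]
This last deduction is the one in \cite{RS}. We may take $B$ to be a CW complex and the fibers to have dimension $d$. Embed $E$ neatly over $B$ in $B\times(0,1)\times\RR_+\times\RR^\infty$. Write the Gauss map $E\to BO(d)\times B$ as $\theta\circ l$, where $l\colon E\to X$ is a homotopy equivalence and $\theta$ is a fibration. Then $(E,l)$ is a cobordism between empty objects, so it gives a class in $\pi_0\Omega B\calC^\partial(\theta)_\bullet$.

Identify $X$ with $E$ by means of $l$. The image of this class under $\tau$ is the retractive space $E\times S^0$, whose coassembly is $\chi(p)$ \cite{Williams}, \cite[\S4]{RS14}. Its image under $\PT$ is the fiberwise collapse map, which is $\tr(p)$ \cite[\S5]{DWW}. Theorem \ref{thm:main} now gives $\chi(p)\simeq\eta\circ\tr(p)$.
\end{proof}

\begin{rem}
By Propositions \ref{prop:jet} and \ref{prop:compare}, Genauer's theorem is equivalent to the statement that $B\calC^\partial(\theta)_\bullet\to\Omega^{\infty-1}\bZ(X)$ is a weak equivalence for $\theta\colon X\to BO(d)$. We have used only that this map exists. In particular, the classification of bivariant transformations in \cite[Theorem 3.3]{RS} is neither used nor reproved here.
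\end{rem}

\end{document}
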